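\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Prob{{\sf P}}
\def\E{{\sf E}}
\def\one{{\mathbf 1}}
\def\bA{{\mathbf A}}
\def\R{{\mathbb R}}

\title{Left Convergence and the Cut-Distance:\\
A Short Proof by Gaussian Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes, Lov\'asz, S\'os and Vesztergombi proved that the
homomorphism densities of a sequence of dense graphs converge exactly
when the sequence is Cauchy in the cut-distance, and they gave explicit
bounds in both directions.

We give a short, self-contained proof of their theorem, for weighted
graphs and for graphons, with the original constants. The overlay of a
graph with its sample is constructed in one step, by adding Gaussian
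noise to the rows of a matrix. The proof needs no regularity lemma, no
sampling theorem for the cut norm, no exponential tail bound and no
compactness argument.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper, we give a new proof that two ways of comparing large dense
graphs agree. One can count copies of small graphs in them, or one can
overlay them and compare their cuts. It is easy to see that graphs with
similar cuts have similar counts. The converse, now known as the Inverse
Counting Lemma, is the main result of Borgs, Chayes, Lov\'asz, S\'os and
Vesztergombi \cite{BCLSV}. Let us recall the two usual routes to it.

\smallskip

{\it Regularity and Sampling:} Graphs with similar counts have similarly
distributed random samples, so it is enough to show that every graph is
close to its sample. In \cite{BCLSV}, and in Lov\'asz's book
\cite[Chapter~10]{Lov}, this takes four steps. The graph is approximated
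by a step function, using the Weak Regularity Lemma of Frieze and Kannan
\cite{FK}. The error is shown to stay small in the sample, by refining a
theorem of Alon, Fernandez de la Vega, Kannan and Karpinski \cite{AFKK}.
The step function is compared with its own sample. Finally, the random
rounding of the edgeweights is controlled by a tail bound and a union
bound over all cuts. The second step is the hardest; it can be replaced by
a count of $4$-cycles, at the price of a weaker estimate
\cite[Section~7.1]{BCLSV}.

{\it Uniqueness and Compactness:} Schrijver \cite{Sch} gave a short proof
that two graphons with exactly the same densities have distance zero.
Together with the compactness theorem of Lov\'asz and Szegedy \cite{LSz3},
which they derived from regularity and martingale convergence, this shows
that the two notions of convergence coincide; see also
\cite[Chapter~4]{Zhao}. This route gives no explicit bound.

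\medskip

We keep the reduction to samples from \cite{BCLSV}, and replace all four
steps by one coupling and one second moment calculation. We place the
graph and its rounded sample in a single matrix, so that they become two
probability distributions on the rows. In general these cannot be coupled
so that matched rows are close in Euclidean norm. A cut, however, tests
the rows in only one direction. We can therefore afford to add Gaussian
noise which is small in each direction, no matter how large its total
length is. Once the noise is added, the two distributions almost coincide,
as one sees by counting complete bipartite graphs $K_{2,m}$. Matching
equal noisy rows gives the overlay.

The Gaussian ingredients come from other fields. The second moment formula
for Gaussian mixtures is standard in hypothesis testing, see Ingster and
Suslina \cite{IS}. Goldfeld, Greenewald, Niles-Weed and Polyanskiy
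\cite{GGNP} showed that after Gaussian smoothing, the empirical measure of
a bounded random vector converges at a rate independent of the dimension.
That a noisy observation locates a vector in each single direction, while
revealing little about it, is the idea behind El Alaoui and Montanari's
proof \cite{EM} of a decomposition theorem of Eldan \cite{Eld}. Couplings
which are good in each single direction were studied by Paty and Cuturi
\cite{PC}; Vasan \cite{Vas} constructed them for empirical measures by
spectral truncation, with an error of order $\sqrt{\log\log k/\log k}$ for
$k$ samples. To our knowledge, the use of Gaussian noise to construct
overlays of graphs is new.

Section~\ref{sec:graphs} contains the definitions and the statements of
the theorems. The whole proof is in Section~\ref{sec:sampling}. We end in
Section~\ref{sec:remarks} with remarks on random graphs and on the limit
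object.

\section{Weighted Graphs and Graphons}
\label{sec:graphs}

\subsection{Notation and Homomorphism Densities}

We consider pairs $G=(W,\mu)$, where $\mu$ is a probability measure on a
set $V$ of nodes and $W:~V^2\to\R$ is bounded, symmetric and measurable.
If $V$ is finite, then $G$ is a {\it weighted graph}, with normalized
nodeweights $\mu(x)$ and edgeweights $W(x,y)$. We allow loops, and also
nodes of weight zero, which affect none of the quantities below. If $\mu$
is the Lebesgue measure on $V=[0,1]$, then $G$ is a {\it graphon}; we
still call the values of $W$ its edgeweights.

For a simple graph $F$ on $[k]=\{1,\dots,k\}$, the {\it homomorphism
density} of $F$ in $G$ is
\[
t(F,G)=\E\prod_{ij\in E(F)}W(X_i,X_j),
\]
where $X_1,\dots,X_k$ are independent with distribution $\mu$. A sequence
$(G_n)$ is {\it left convergent} if $t(F,G_n)$ has a limit for each simple
graph $F$.

\subsection{Cut-Distance}
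\label{sec:cut}

The {\it cut-distance} of $G=(W,\mu)$ and $G'=(W',\mu')$ is
\begin{equation}\label{eq:cut}
\delta_\square(G,G')=\inf_\pi\sup_{S,T}
\Bigl|\E\Bigl[\one_S(x,x')\one_T(y,y')
\bigl(W(x,y)-W'(x',y')\bigr)\Bigr]\Bigr|.
\end{equation}
Here $\pi$ runs over the couplings of $\mu$ and $\mu'$ (the {\it
overlays}), the pairs $(x,x')$ and $(y,y')$ are drawn independently from
$\pi$, and $S,T$ are measurable subsets of $V\times V'$.

By bilinearity, the supremum does not change if we allow arbitrary
$[0,1]$-valued functions in place of $\one_S$ and $\one_T$. Gluing two
couplings along their common marginal then gives the triangle inequality.
The distance of two graphons is at most their $L_1$ distance, and a step
function has distance zero from the weighted graph whose nodes are its
steps. Since step functions are dense in $L_1$, every graphon with
edgeweights in a closed interval is a $\delta_\square$-limit of weighted
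graphs with edgeweights in that interval.

\subsection{Main Results}

We prove the following two theorems of \cite{BCLSV}. They are
Theorems~2.6 and 2.7 there for weighted graphs; for graphons, they are the
equivalence of (a) and (b) in Theorem~3.8, and Theorem~3.7.

\begin{theorem}\label{thm:conv}
For a sequence of weighted graphs or graphons with uniformly bounded
edgeweights, left convergence is equivalent to the Cauchy property with
respect to $\delta_\square$.
\end{theorem}

\begin{theorem}\label{thm:quant}
Let $G=(W,\mu)$ and $G'=(W',\mu')$ be weighted graphs or graphons, and put
$C=\max\{1,\|W\|_\infty,\|W'\|_\infty\}$.

\smallskip

{\rm (a)} Every simple graph $F$ with $m$ edges satisfies
\[
|t(F,G)-t(F,G')|\le 4mC^{m-1}\delta_\square(G,G').
\]

{\rm (b)} Let $k\ge2$. If $|t(F,G)-t(F,G')|\le3^{-k^2}$ for all simple
graphs $F$ on $[k]$, then
\[
\delta_\square(G,G')\le\frac{22C}{\sqrt{\log_2k}}.
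\]
\end{theorem}

The first theorem follows from the second. By (a), each density converges
along a Cauchy sequence. Conversely, there are only finitely many graphs
on $[k]$, so for each $k$ any two sufficiently late terms of a left
convergent sequence satisfy the hypothesis of (b).

\section{Sampling}
\label{sec:sampling}

We will twice use {\it maximal coupling}: if the densities of two random
variables with respect to a common measure have $L_1$ distance at most
$\eta$, then the variables can be coupled so that they differ with
probability at most $\eta/2$.

\subsection{Changing the Nodeweights}

We first compare two weighted graphs which have the same edgeweights. Their
nodeweights are arbitrary, and in our application they will have disjoint
supports.

\begin{lemma}\label{lem:gauss}
Let $V$ be finite, let $W:~V^2\to[-1,1]$ be symmetric, and let $\mu,\nu$
be probability distributions on $V$. Put $\rho=\mu+\nu$ and
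$\sigma=\mu-\nu$. Then for every $s>0$, the number
\begin{equation}\label{eq:D}
D=\sum_{x,y\in V}\sigma(x)\sigma(y)
\exp\Bigl(s^2\sum_{z\in V}\rho(z)W(x,z)W(y,z)\Bigr)
\end{equation}
is nonnegative, and
\[
\delta_\square\bigl((W,\mu),(W,\nu)\bigr)\le\frac4s+2\sqrt D.
\]
\end{lemma}

\begin{proof}
Delete the nodes with $\rho(z)=0$, and give $\R^V$ the inner product
$\langle f,h\rangle=\sum_z\rho(z)f(z)h(z)$. Let $g$ be a standard Gaussian
vector in this Euclidean space, so that $\langle g,f\rangle$ is normal
with mean $0$ and variance $\|f\|^2$. Write $W_x=W(x,\cdot)$ for the row
of $x$. With respect to the distribution of $g$, the vector $sW_x+g$ has
density
\[
L_x(h)=\exp\bigl(s\langle W_x,h\rangle-s^2\|W_x\|^2/2\bigr).
\]
From $\E\,e^{\langle g,f\rangle}=e^{\|f\|^2/2}$ we get
$\E[L_x(g)L_y(g)]=e^{s^2\langle W_x,W_y\rangle}$, and hence
\begin{equation}\label{eq:second}
D=\E\Bigl[\Bigl(\sum_x\mu(x)L_x(g)-\sum_x\nu(x)L_x(g)\Bigr)^2\Bigr]\ge0.
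\end{equation}

Now draw $x$ from $\mu$ independently of $g$, and draw $x'$ from $\nu$
independently of a standard Gaussian vector $g'$. The two sums in
\eqref{eq:second} are the densities of $sW_x+g$ and $sW_{x'}+g'$, and by
Cauchy--Schwarz their $L_1$ distance is at most $\sqrt D$. Couple these
two vectors maximally, and then draw $x$ and $x'$ from their conditional
distributions given the respective vector. This couples $(x,g)$ with
$(x',g')$ in such a way that
\begin{equation}\label{eq:match}
W_x-W_{x'}=\frac{g'-g}s
\qquad\text{except with probability at most }\frac{\sqrt D}2.
\end{equation}
Our overlay $\pi$ is the distribution of $(x,x')$.

Consider a fixed function $f:~V\to[0,1]$ with $\sum_z\rho(z)f(z)\le1$.
Then $\|f\|\le1$, so $\E|\langle g,f\rangle|$ and
$\E|\langle g',f\rangle|$ are at most $1$. Moreover,
$|\langle W_x-W_{x'},f\rangle|\le2$ always holds. By \eqref{eq:match},
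\begin{equation}\label{eq:direction}
\E\bigl|\langle W_x-W_{x'},f\rangle\bigr|\le\frac2s+\sqrt D.
\end{equation}

Let $(y,y')$ be an independent copy of $(x,x')$. Given
$S,T\subseteq V^2$, define
\[
f_T(z)=\frac{\Prob\bigl((y,y')\in T,\ y=z\bigr)}{\rho(z)},
\qquad
f_S(z)=\frac{\Prob\bigl((x,x')\in S,\ x'=z\bigr)}{\rho(z)}.
\]
The numerators are at most $\mu(z)$ and $\nu(z)$, respectively, so
\eqref{eq:direction} applies to both functions. Since $W$ is symmetric,
\[
W(x,y)-W(x',y')=(W_x-W_{x'})(y)+(W_y-W_{y'})(x').
\]
Thus the expectation in \eqref{eq:cut} equals
\[
\E\bigl[\one_S(x,x')\langle W_x-W_{x'},f_T\rangle\bigr]
+\E\bigl[\one_T(y,y')\langle W_y-W_{y'},f_S\rangle\bigr],
\]
and each of the two terms is at most $2/s+\sqrt D$ in absolute value.
\end{proof}

\subsection{The Distance of a Graph from Its Sample}

Let $G=(W,\mu)$ be a weighted graph on $V$ with edgeweights in $[-1,1]$.
Draw $X_1,\dots,X_k$ independently from $\mu$. Given these nodes, choose
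independent signs $A_{ij}=A_{ji}\in\{-1,1\}$ for $i<j$, where $A_{ij}$ has
mean $W(X_i,X_j)$, and put $A_{ii}=-1$. The {\it sample} $\bA(k,G)$ is the
weighted graph $(A,\nu)$, where $\nu$ is the uniform distribution on
$[k]$.

\begin{lemma}\label{lem:sample}
If $k\ge2^{100}$, then
\[
\E\,\delta_\square\bigl(G,\bA(k,G)\bigr)\le\frac9{\sqrt{\log_2k}}.
\]
\end{lemma}

\begin{proof}
Extend $W$ to the disjoint union of $V$ and $[k]$ by setting
\[
W(x,i)=W(i,x)=W(x,X_i),\qquad W(i,j)=A_{ij}
\qquad(x\in V,\ i,j\in[k]),
\]
and regard $\mu$ and $\nu$ as distributions on this union. Up to nodes of
weight zero, $(W,\mu)$ is $G$ and $(W,\nu)$ is the sample. So
Lemma~\ref{lem:gauss} applies to every outcome, and it remains to bound
$\E D$.

Expanding the exponential in \eqref{eq:D}, we get
$D=\sum_{m\ge0}s^{2m}D_m/m!$, where
\[
D_m=\sum_{x,y,z_1,\dots,z_m}\sigma(x)\sigma(y)
\prod_{l=1}^m\rho(z_l)W(x,z_l)W(y,z_l).
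\]
Substitute $\sigma=\mu-\nu$ and $\rho=\mu+\nu$. Then $D_m$ splits into
$2^{m+2}$ terms, half of them with a plus sign and half with a minus sign.
Each term is the average of $\prod_lW(x,z_l)W(y,z_l)$ over independent
nodes $x,y,z_1,\dots,z_m$, some drawn from $\mu$ and the others from
$\nu$.

Take the expectation of one such term over the sample, and condition on
the nodes drawn from $\nu$. Suppose that these are distinct. Then no sign
$A_{ij}$ occurs twice in the product and no $A_{ii}$ occurs, so each sign
may be replaced by its conditional mean $W(X_i,X_j)$. Every node $i\in[k]$
has now been replaced by $X_i$, which leaves $m+2$ independent nodes with
distribution $\mu$. The conditional expectation is therefore
$t(K_{2,m},G)$, whichever term we took.

The nodes drawn from $\nu$ fail to be distinct with probability at most
$\binom{m+2}2/k$, and the product always lies in $[-1,1]$. So the
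expectation of each term is within $(m+2)(m+1)/k$ of $t(K_{2,m},G)$. This
common value cancels in the signed sum. Writing $u=2s^2$, we obtain
\[
\E D\le\frac4k\sum_{m\ge0}(m+2)(m+1)\frac{u^m}{m!}
=\frac4k(u^2+4u+2)e^u\le\frac4k(u+2)^2e^u.
\]

Choose $s=\frac12\sqrt{\log_2k}$, so that $k=4^u$ and $u\ge50$. By
Lemma~\ref{lem:gauss} and Cauchy--Schwarz,
\[
\E\,\delta_\square\bigl(G,\bA(k,G)\bigr)\le\frac4s+2\sqrt{\E D}
\le\frac{8+4(u+2)\sqrt{2u}\,(e/4)^{u/2}}{\sqrt{\log_2k}}.
\]
The second term in the numerator is decreasing for $u\ge50$, and at $u=50$
it equals $2080\,(e/4)^{25}<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}

The remaining steps are the standard ones from \cite{LSz1,BCLSV}.

\subsubsection{Proof of Theorem~\ref{thm:quant} (a)}

Fix an overlay $\pi$, and let $d$ be the corresponding supremum in
\eqref{eq:cut}. Regard both $W$ and $W'$ as edgeweights on the probability
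space $(V\times V',\pi)$; this does not change their densities. Pass from
$t(F,G)$ to $t(F,G')$ by replacing $W$ with $W'$ on one edge of $F$ at a
time. In the step for the edge $ij$, fix all variables except the two,
$\xi_i$ and $\xi_j$, which belong to its endpoints. As $F$ is simple, the
product over the other edges has the form $C^{m-1}a(\xi_i)b(\xi_j)$ with
$|a|,|b|\le1$. Splitting $a$ and $b$ into their positive and negative
parts, we see that this step changes the density by at most $4C^{m-1}d$.
Now sum over the $m$ edges and take the infimum over $\pi$.
\hfill$\square$

\subsubsection{Proof of Theorem~\ref{thm:quant} (b)}

Dividing all edgeweights by $C$ divides the distance by $C$ and preserves
the hypothesis, so we may assume that $C=1$. We show that for all $G,G'$
with edgeweights in $[-1,1]$ and all $k\ge2$,
\begin{equation}\label{eq:main}
\delta_\square(G,G')\le\frac{20}{\sqrt{\log_2k}}+\eta,
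\qquad\text{where}\quad
\eta=\sum_F|t(F,G)-t(F,G')|
\end{equation}
and $F$ runs over the simple graphs on $[k]$. This is enough, because the
hypothesis of (b) gives
$\eta\le2^{\binom k2}3^{-k^2}\le2^{-k^2}\le1/\sqrt{\log_2k}$.

By (a), both sides of \eqref{eq:main} are continuous in $\delta_\square$,
so by Section~\ref{sec:cut} we may assume that $G$ and $G'$ are weighted
graphs. Since all distances are at most $2$, we may also assume that
$k\ge2^{100}$.

Let $\bA=\bA(k,G)$ and $\bA'=\bA(k,G')$. For each pattern of signs
$a=(a_{ij})_{i<j}$,
\[
\Prob(\bA=a)=\E\prod_{i<j}\frac{1+a_{ij}W(X_i,X_j)}2
=2^{-\binom k2}\sum_Ft(F,G)\prod_{ij\in E(F)}a_{ij},
\]
and likewise for $\bA'$. There are $2^{\binom k2}$ patterns, so
$\sum_a|\Prob(\bA=a)-\Prob(\bA'=a)|\le\eta$. Under a maximal coupling the
samples differ with probability at most $\eta/2$, and hence
$\E\,\delta_\square(\bA,\bA')\le\eta$. By the triangle inequality and
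Lemma~\ref{lem:sample},
\[
\delta_\square(G,G')
\le\E\,\delta_\square(G,\bA)+\E\,\delta_\square(\bA,\bA')
+\E\,\delta_\square(\bA',G')
\le\frac{18}{\sqrt{\log_2k}}+\eta.
\]
This proves \eqref{eq:main}, and with it both theorems. \hfill$\square$

\section{Concluding Remarks}
\label{sec:remarks}

\subsection{Random Simple Graphs}

If $W$ has values in $[0,1]$ and we sample from $(2W-1,\mu)$, then
$(A_{ij}+1)/2$ is the adjacency matrix of the usual $W$-random graph on
$k$ nodes. So Lemma~\ref{lem:sample} is a version in expectation of the
sampling theorem \cite[Theorem~4.7]{BCLSV}. Klopp and Verzelen \cite{KV}
showed that the order $1/\sqrt{\log k}$ in that theorem cannot be
improved.

\subsection{The Limit Object}

Theorem~3.8 of \cite{BCLSV} also includes the result of Lov\'asz and
Szegedy \cite{LSz1,LSz3} that a left convergent sequence has a graphon as
its limit. We did not use this, and it follows from
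Theorem~\ref{thm:conv} by the following standard completeness argument.

Consider a Cauchy sequence with edgeweights in a bounded closed interval
$I$. After passing to a subsequence and approximating, we may assume that
it consists of weighted graphs with $\delta_\square(G_n,G_{n+1})<2^{-n}$.
Represent $G_1$ by a step function $U_1$ whose steps are intervals. Given
$U_n$, subdivide each of its intervals in the proportions prescribed by an
overlay of $G_n$ and $G_{n+1}$ which achieves this bound. This represents
$G_{n+1}$ by a step function $U_{n+1}$ such that
$|\int_{S\times T}(U_n-U_{n+1})|\le2^{-n}$ for all measurable
$S,T\subseteq[0,1]$. A weak limit point $U$ of $(U_n)$ in $L_2$ is a
graphon with values in $I$, and $|\int_{S\times T}(U_n-U)|\le2^{1-n}$ for
all $S,T$. Hence $\delta_\square(G_n,U)\to0$, and the densities converge
to those of $U$ by Theorem~\ref{thm:quant}~(a).

By Lemma~\ref{lem:sample}, the graphons with values in $[-1,1]$ also form
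a totally bounded space, since there are only finitely many samples of a
given size. Thus the compactness theorem of \cite{LSz3} follows as well.

\begin{thebibliography}{99}

\bibitem{AFKK}
N.~Alon, W.~Fernandez de la Vega, R.~Kannan and M.~Karpinski: Random
sampling and approximation of MAX-CSPs, {\it J. Comput. System Sci.}
{\bf 67} (2003), 212--243.

\bibitem{BCLSV}
C.~Borgs, J.T.~Chayes, L.~Lov\'asz, V.T.~S\'os and K.~Vesztergombi:
Convergent sequences of dense graphs I: Subgraph frequencies, metric
properties and testing, {\it Adv. Math.} {\bf 219} (2008), 1801--1851.

\bibitem{EM}
A.~El Alaoui and A.~Montanari: An information-theoretic view of stochastic
localization, {\it IEEE Trans. Inform. Theory} {\bf 68} (2022).

\bibitem{Eld}
R.~Eldan: Taming correlations through entropy-efficient measure
decompositions with applications to mean-field approximation, {\it Probab.
Theory Related Fields} {\bf 176} (2020).

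\bibitem{FK}
A.~Frieze and R.~Kannan: Quick approximation to matrices and applications,
{\it Combinatorica} {\bf 19} (1999), 175--220.

\bibitem{GGNP}
Z.~Goldfeld, K.~Greenewald, J.~Niles-Weed and Y.~Polyanskiy: Convergence
of smoothed empirical measures with applications to entropy estimation,
{\it IEEE Trans. Inform. Theory} {\bf 66} (2020); arXiv:1905.13576.

\bibitem{IS}
Yu.I.~Ingster and I.A.~Suslina: {\it Nonparametric Goodness-of-Fit Testing
Under Gaussian Models}, Springer, 2003.

\bibitem{KV}
O.~Klopp and N.~Verzelen: Optimal graphon estimation in cut distance, {\it
Probab. Theory Related Fields} {\bf 174} (2019); arXiv:1703.05101.

\bibitem{Lov}
L.~Lov\'asz: {\it Large Networks and Graph Limits}, Amer. Math. Soc.,
2012.

\bibitem{LSz1}
L.~Lov\'asz and B.~Szegedy: Limits of dense graph sequences, {\it J.
Combin. Theory Ser. B} {\bf 96} (2006), 933--957.

\bibitem{LSz3}
L.~Lov\'asz and B.~Szegedy: Szemer\'edi's lemma for the analyst, {\it
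Geom. Funct. Anal.} {\bf 17} (2007), 252--270.

\bibitem{PC}
F.-P.~Paty and M.~Cuturi: Subspace robust Wasserstein distances, {\it
Proc. 36th International Conference on Machine Learning}, 2019.

\bibitem{Sch}
A.~Schrijver: On the graphon space, seminar notes,
\url{https://homepages.cwi.nl/~lex/files/one_a.pdf}.

\bibitem{Vas}
D.~Vasan: Convergence rate of empirical measures in the subspace robust
Wasserstein distance, arXiv:2512.04462.

\bibitem{Zhao}
Y.~Zhao: {\it Graph Theory and Additive Combinatorics}, Cambridge
University Press, 2023.

\end{thebibliography}

\end{document}
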